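\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\BH{{\mathcal{B}_H}}
\def\BE{{\mathcal{B}_E}}
\def\Cd{{\mathcal{C}(d)}}
\def\RY{{\mathcal{R}(Y)}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\I{\mathbb{I}}

\title{On Optimal Matching and Reserves in Heterogeneous Dynamic Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the dynamic exchange market of Ashlagi, Burq, Jaillet and Manshadi, in which hard-to-match and easy-to-match agents arrive over time and wait for a compatible item. For bilateral exchange we determine the asymptotically smallest waiting cost over all policies, for all arrival rates and all positive weights on the two types. It is attained by a simple rule: let two easy-to-match agents exchange only when a reserve of such agents is full.

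The optimum shows when myopic matching is efficient. With equal weights, myopic matching that favors hard-to-match agents is optimal exactly when they make up at most one third, or more than one half, of the arrivals. In between it loses a constant factor, and when the two types arrive at the same rate it loses an unbounded, logarithmic factor.

We also find the exact asymptotic waiting time under each of the three myopic policies studied by these authors. This covers balanced markets, which their bilateral theorems exclude, and proves the two formulas that they conjectured, one for priority to easy-to-match agents and one for chains.
\end{abstract}

\section{Introduction}

This paper asks how short waiting times can be made in an exchange market where some agents are much harder to match than others. Kidney exchange is the leading example. A platform that matches myopically lets two easy-to-match pairs exchange whenever it has no better immediate use for them. It thereby gives up two possible partners for the hard-to-match pairs who arrive later. We determine when this matters and what the platform should do instead.

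We use the model of \citet{ABJM}. Hard-to-match ($H$) and easy-to-match ($E$) agents arrive at rates $\lambda_H$ and $\lambda_E$, and accept a given item with probabilities $p_H\to0$ and $p_E$. Write $\rho=\lambda_H/\lambda_E$. Their first theorem gives the limiting waiting time under myopic bilateral matching with priority to $H$ agents, provided $\rho\ne1$. It is of order $1/p_H$ for $\rho<1$ and of order $1/p_H^2$ for $\rho>1$. For priority to $E$ agents with $\rho<1$, and for chains with $p_E<1$, they prove bounds and conjecture the limits. They leave open the best constants that non-myopic policies can achieve.

\medskip
\noindent{\bf Bilateral matching.} We answer this last question for bilateral exchange (Theorem \ref{th:opt}). The objective is the long-run average of $H_t+\theta E_t$, where $H_t$ and $E_t$ count the waiting agents and $\theta>0$ is any weight. For $\theta=1$ and fixed arrival rates, the leading terms are as follows.
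\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $\rho\le 1/2$ & $1/2<\rho<1$ & $\rho=1$ & $\rho>1$\\ \hline
unit & $1/(p_Hp_E)$ & $1/(p_Hp_E)$ & $1/(p_Hp_E)$ & $1/p_H^2$\\ \hline\hline
best policy & $\ln\frac1{1-\rho}$ & $\ln(4\rho)$ & $g$ & $\ln\frac{2\rho}{1+\rho}$\\ \hline
myopic, priority to $H$ & $\ln\frac1{1-\rho}$ & $\ln\frac1{1-\rho}$ & $\ln\frac1{p_H}$ & $\ln\frac{2\rho}{1+\rho}$\\ \hline
myopic, priority to $E$ & $\ln\frac{1+\rho}{1-\rho}$ & $\ln\frac{1+\rho}{1-\rho}$ & $\ln\frac1{p_H}$ & $\ln\frac{2\rho}{1+\rho}$\\ \hline
\end{tabular}
\end{center}
Here $g$ is a finite constant, given in \eqref{eq:g}. Of these entries, \citet{ABJM} proved those of the second row with $\rho\neq1$ and that of the third row with $\rho>1$. The remaining myopic entries come from Theorem \ref{th:myopic}. Both theorems allow $\rho$ to vary with $p_H$, so they also describe the whole transition between the two orders of magnitude.

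\medskip
\noindent{\bf Chain matching.} Under the local-search chain policy with a fixed number $d$ of altruistic agents, we prove that the waiting time of $H$ agents is asymptotic to $\ln(1+\rho)/(\lambda_Hp_H)$, whatever the values of $p_E$ and $d$. Theorem \ref{th:chain} also allows $d$ to grow. We do not determine the best chain policy.

\medskip
The reason a reserve helps is the following. When $\rho<1$, myopic matching leaves almost no $E$ agents in the market. An $H$ agent therefore nearly always has to wait for a later $E$ agent. As $\rho$ approaches $1$, almost every arriving $E$ agent must find a waiting partner, and this takes a very large pool. With a reserve, either member of an $H$--$E$ pair can be the one who arrives second, and two moderate pools are enough.

The main technical difficulty is the lower bound near $\rho=1$. There the rare $H$--$H$ exchanges keep the market stable, and a general policy may store them and choose when to use them. Counting matches no longer gives the right constant. We use a potential function on the compatibility graph that no exchange can decrease.

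\subsection{Related work}

The closest work is \citet{ABJM}; our references to its theorems follow the arXiv version. The model, the myopic policies and the two conjectured formulas are theirs. So are the idea of locating the pool size by setting drifts to zero and the one-dimensional comparison behind Lemma \ref{lem:tail}. \citet{AAGK} show that greedy bilateral matching is asymptotically optimal when there is a single type. Our counting bound (Lemma \ref{lem:count}) is in the spirit of their lower bound. \citet{BM} give efficient chain algorithms of optimal order for a single type.

Greedy pairwise matching is also optimal in the blood-type model of \citet{Unver}, and asymptotically optimal in the large imbalanced markets of \citet{ANS}, where compatibility probabilities are fixed. \citet{ALO} find large gains from waiting when the planner knows who is about to depart. The gains that we find need no departures. They come from heterogeneity and sparsity together.

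Threshold rules and diffusion limits are familiar in matching queues with finitely many types and deterministic compatibility \citep{BusicMeyn,VM}. The one-dimensional problem that appears at $\rho=1$ is a singular control problem, and we solve it by the classical smooth-fit method \citep{HT,Karatzas}. Our steady-state arguments use drift identities \citep{ES} and perturbed test functions \citep{Kushner}.

\subsection{Organization}
Section \ref{sec:model} defines the market and the policies, and Section \ref{sec:results} states the results. Section \ref{sec:proofs} contains the main arguments, and Section \ref{sec:final} lists open problems. The appendices supply all remaining proofs.

\section{Model}\label{sec:model}

The market starts empty. Agents of types $H$ and $E$ arrive in independent Poisson streams with rates $\lambda_H$ and $\lambda_E$, each holding one item. An agent of type $T$ accepts the item of each other agent independently with probability $p_T$, and she waits until she receives an item that she accepts. Two agents are \emph{compatible} if each accepts the other's item. For $H$--$H$, $H$--$E$ and $E$--$E$ pairs this has probability
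\[
\alpha=p_H^2,\qquad a=p_Hp_E,\qquad \gamma=p_E^2,
\]
respectively. We also put $\kappa=2/p_E^2=2\alpha/a^2$.

A \emph{bilateral policy} may at any time remove compatible pairs of waiting agents. It may randomize and may use the whole history, including all compatibilities among agents who have arrived. It does not see the future. For a weight $\theta>0$, the cost of a policy $\cP$ and the optimal bilateral cost are
\[
J(\cP)=\limsup_{T\to\infty}\frac1T\int_0^T\E[H_t+\theta E_t]\,dt,\qquad J^*=\inf_{\cP\text{ bilateral}}J(\cP).
\]
When a steady state $[H,E]$ exists, Little's law gives the average waiting times $w_H=\E[H]/\lambda_H$ and $w_E=\E[E]/\lambda_E$. Then $J=\lambda_Hw_H+\theta\lambda_Ew_E$, so $\theta=1$ weighs all agents equally.

\begin{definition}[\textit{BilateralMatch(T)}, denoted $\mathcal B_T$]
\emph{An arriving agent exchanges with a random compatible waiting agent of type $T$ if there is one. Failing that, she exchanges with a random compatible waiting agent of the other type. Failing that, she waits.}
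\end{definition}

\begin{definition}[\textit{Reserve(Y)}, denoted $\RY$]
\emph{Follow \textit{BilateralMatch(H)}, except that an arriving $E$ agent may exchange with an $E$ agent only if at least $Y$ agents of type $E$ are already waiting. Thus $\mathcal R(0)=\BH$.}
\end{definition}

\begin{definition}[\textit{ChainMatch(d)}, denoted $\Cd$]
\emph{There are always $d$ bridge agents, initially altruists, who have an item to give and need none. An arriving agent who accepts none of their items waits. Otherwise she receives one, and a chain-segment starts. The latest recipient gives her item to a random waiting $H$ agent who accepts it or, if there is none, to a random waiting $E$ agent who accepts it. This repeats instantaneously until no waiting agent accepts the item. The last recipient then replaces the bridge agent who gave.}
\end{definition}

Each of these policies examines any given preference at most once. Hence $[H_t,E_t]$ is a Markov chain, as \citet{ABJM} observed for their policies. Appendix \ref{app:tails} shows that all these chains are positive recurrent.

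Throughout, $p_E\in(0,1]$ and $\theta$ are fixed and $p_H\to0$. The ratio $\rho=\lambda_H/\lambda_E$ may depend on $p_H$, and we assume only that $\rho\to\rho_0\in(0,\infty)$. We write $A\sim B$ if $A/B\to1$.

\section{Main results}\label{sec:results}

\subsection{Bilateral matching}

The relevant measure of imbalance is $\beta=(\rho-1)/a$. To state the optimum, let
\[
G(\rho)=\begin{cases}\ln\dfrac1{1-\rho},&\rho\le\dfrac\theta{1+\theta},\\[3mm]
\ln(1+\theta)+\theta\ln\dfrac{(1+\theta)\rho}{\theta},&\dfrac\theta{1+\theta}<\rho\le1.\end{cases}
\]
For a real number $\beta_0$, let
\[
\xi(z)=\ln(1+e^z),\qquad \ell(z)=\xi(z)+\theta\xi(-z),\qquad m(z)=\exp\Big(\beta_0z-\kappa\int_0^z\xi(t)\,dt\Big),
\]
and
\begin{equation}\label{eq:g}
g=g(\beta_0)=\min_{b\in\mathbb R}\ \frac{\int_b^\infty \ell(z)m(z)\,dz}{\int_b^\infty m(z)\,dz}.
\end{equation}
Lemma \ref{lem:ode} shows that the minimum is attained at a unique point, which we call $b$.

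\begin{theorem}\label{th:opt}
Suppose that $\beta\to\beta_0\in[-\infty,\infty]$. The optimal cost over all bilateral policies satisfies the following.
\begin{enumerate}[(i)]
\item If $\beta_0=-\infty$, then $p_Hp_EJ^*\to G(\rho_0)$.
\item If $\beta_0$ is finite, then $p_Hp_EJ^*\to g(\beta_0)$.
\item If $\beta_0=+\infty$, then $J^*\sim p_H^{-2}\ln\frac{2\rho}{1+\rho}$.
\end{enumerate}
In every case $J(\RY)\sim J^*$ for $Y=\lceil y_0/(p_Hp_E)\rceil$. One may take $y_0=\max\{0,\ln\frac{(1+\theta)\rho_0}{\theta}\}$ in (i), $y_0=\xi(-b)$ in (ii), and any $y_0>\ln\rho_0$ in (iii).
\end{theorem}

For fixed arrival rates, the three cases are $\lambda_H<\lambda_E$, $\lambda_H=\lambda_E$ and $\lambda_H>\lambda_E$. The policy \textit{Reserve(Y)} is anonymous and Markovian, so the theorem also gives the best constants in that class, which is the class in the question of \citet{ABJM}. When $H$ agents are in the minority, we obtain the full trade-off between the two types.

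\begin{corollary}\label{cor:frontier}
Fix $\rho<1$ and $x,y\ge0$. There are bilateral policies whose long-run average numbers of $H$ and $E$ agents are at most $(x+o(1))/a$ and $(y+o(1))/a$ if and only if $e^{-x}+\rho e^{-y}\le1$.
\end{corollary}

Thus \textit{BilateralMatch(H)} is the endpoint $y=0$ of the efficient frontier. We next turn to the two myopic policies. Let $\sigma_H(x)=1-e^{-x}$ and $\sigma_E(x)=\tanh(x/2)$.

\begin{theorem}\label{th:myopic}
Let $T\in\{H,E\}$, and let $h^*$ be the unique positive solution of
\begin{equation}\label{eq:hstar}
\rho\big(2e^{-p_H^2h}-1\big)=\sigma_T(p_Hp_Eh).
\end{equation}
Under \textit{BilateralMatch(T)} in steady state, $\E[H]\sim h^*$ and $\E[E]=O(\sqrt{\ln(1/p_H)})$.
\end{theorem}

\begin{corollary}\label{cor:explicit}
Fix the arrival rates.
\begin{itemize}
\item[-] If $\lambda_H<\lambda_E$, then $w_H^\BH\sim\dfrac{1}{\lambda_Hp_Ep_H}\ln\dfrac{\lambda_E}{\lambda_E-\lambda_H}$ and $w_H^\BE\sim\dfrac{1}{\lambda_Hp_Ep_H}\ln\dfrac{\lambda_E+\lambda_H}{\lambda_E-\lambda_H}$.
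\item[-] If $\lambda_H=\lambda_E$, then $w_H^\BH\sim w_H^\BE\sim\dfrac{\ln(1/p_H)}{\lambda_Hp_Ep_H}$.
\item[-] If $\lambda_H>\lambda_E$, then $w_H^\BH\sim w_H^\BE\sim\dfrac1{\lambda_Hp_H^2}\ln\dfrac{2\lambda_H}{\lambda_H+\lambda_E}$.
\end{itemize}
\end{corollary}

The formula for $w_H^\BE$ in the first case is the one conjectured by \citet{ABJM}. It shows that priority to $H$ agents strictly helps them. As an illustration, for $\lambda_H=4$, $\lambda_E=5$, $p_E=0.5$ and $p_H=0.002$, equation \eqref{eq:hstar} gives waiting times of about $390$ under $\BH$ and $531$ under $\BE$. The simulations in that paper report $388$ and $534$.

\begin{corollary}\label{cor:price}
Fix the arrival rates. The ratio $J(\BH)/J^*$ tends to $1$ if $\rho\le\theta/(1+\theta)$ or $\rho>1$. It tends to $\ln(\frac1{1-\rho})/G(\rho)>1$ if $\theta/(1+\theta)<\rho<1$. It is asymptotic to $\ln(1/p_H)/g(0)$ if $\rho=1$. The ratio $J(\BE)/J^*$ tends to $1$ if and only if $\rho>1$.
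\end{corollary}

For example, when $\theta=1$ and $\rho=0.9$, a reserve lowers the limiting total wait by about $44\%$, and that of $H$ agents by about $70\%$.

\subsection{Chain matching}

\begin{theorem}\label{th:chain}
Let $d\ge1$ depend on $p_H$ in any way. Under \textit{ChainMatch(d)} in steady state, $\E[E]=O(1)$ and
\[
p_H\E[H]=\ln\frac{\lambda_H+\lambda_E}{\lambda_H(1-(1-p_H)^d)+\lambda_E}+o(1).
\]
In particular, for fixed arrival rates and $d=o(1/p_H)$, we have $p_Hw_H^\Cd\to\ln(1+\lambda_H/\lambda_E)/\lambda_H$.
\end{theorem}

This is the second formula conjectured by \citet{ABJM}. They proved it for $p_E=1$ and constant $d$. For $p_E<1$, their upper bound has $\lambda_E(1-(1-p_E)^d)$ in place of $\lambda_E$. Theorems \ref{th:opt} and \ref{th:chain} let us compare chains with the best use of bilateral exchange.

\begin{corollary}\label{cor:compare}
For $\theta=1$, fixed $\rho<1$ and fixed $d$, the ratio $J^*/J(\Cd)$ converges to a number in $(1/p_E,\,2/p_E]$.
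\end{corollary}

The corresponding ratio for $\BH$ is unbounded as $\rho\uparrow1$. So most of the advantage of chains over myopic bilateral matching in a nearly balanced market can be recovered without altruists.

\section{Proof ideas and outline of analysis}\label{sec:proofs}

We rescale time so that $\lambda_E=1$ and $\lambda_H=\rho$, which changes neither $J$ nor the steady state. All estimates are for small $p_H$, so that $\alpha\le a\le\gamma$. The letters $c,C$ denote positive constants independent of $p_H$, and $O(\cdot)$ bounds are uniform over states. We often use
\[
0\le e^{-tn}-(1-t)^n\le t\qquad(0<t\le1,\ n=0,1,\dots).
\]
We write $\cL$ for the generator of the chain at hand. The jump rates are bounded, so $\E[\cL f]=0$ in steady state for every integrable $f$.

\subsection{The \textit{Reserve(Y)} policy}

In state $[h,e]$, put
\[
v=(1-\alpha)^h,\qquad \chi=\I(e\ge Y)\,(1-a)^h\big(1-(1-\gamma)^e\big).
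\]
Here $\chi$ is the rate of $E$--$E$ exchanges. The transition rates are
\begin{equation}\label{eq:rates}
\begin{aligned}
h\to h+1:&\quad \rho v(1-a)^e, &\qquad h\to h-1:&\quad \rho(1-v)+1-(1-a)^h,\\
e\to e+1:&\quad (1-a)^h-\chi, & e\to e-1:&\quad \rho v\big(1-(1-a)^e\big)+\chi.
\end{aligned}
\end{equation}
The difference $D=H-E$ moves by $\pm1$ at every arrival. With $x=aH$, $y=aE$ and $z=x-y$, and since $1-v\le\kappa ax/2$, we have
\begin{align}
\cL H&=e^{-x}+\rho e^{-y}-1+O(a(1+x)),\label{eq:LH}\\
\cL D&=\rho-1-2\rho(1-v)+2\chi.\label{eq:LD}
\end{align}

These drifts suggest the answer. By \eqref{eq:LH}, the state should stay near the curve $e^{-x}+\rho e^{-y}=1$. In case (i) the reserve stays full, and $Y$ selects a point on this curve. In case (ii) the curve is $(x,y)=(\xi(z),\xi(-z))$, and the cost on it is $\ell(z)$. By \eqref{eq:LD}, $z$ should then behave like a slow diffusion with generator $f''+(\beta_0-\kappa\xi)f'$, which $E$--$E$ exchanges reflect upward at $b$. Its stationary density is proportional to $m$, and this leads to \eqref{eq:g}. The next proposition, proved in Appendix \ref{app:reserve}, confirms the resulting costs.

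\begin{proposition}\label{prop:upper}
Consider $\RY$ with $aY\to y_0>0$.
\begin{enumerate}[(i)]
\item If $\beta\to-\infty$, then $a\E[H]\to-\ln(1-\rho_0e^{-y_0})$ and $a\E[E]\to y_0$.
\item If $\beta\to\beta_0\in\mathbb R$ and $y_0=\xi(-b)$, then $aJ(\RY)\to g$.
\item If $\beta\to\infty$ and $y_0>\ln\rho_0$, then $J(\RY)\le(1+o(1))\,\alpha^{-1}\ln\frac{2\rho}{1+\rho}$.
\end{enumerate}
\end{proposition}

In case (ii), both the upper and the lower bound use the function $u$ of the following lemma, which is proved in Appendix \ref{app:ode}.

\begin{lemma}\label{lem:ode}
The minimum in \eqref{eq:g} is attained at a unique $b$. There is a function $u:\mathbb R\to[0,1/\kappa]$ that vanishes on $(-\infty,b]$, has a bounded Lipschitz derivative, and satisfies
\begin{equation}\label{eq:ode}
u'(z)+(\beta_0-\kappa\xi(z))u(z)=g-\ell(\max\{z,b\})\ \ge\ g-\ell(z)\qquad\text{for all }z.
\end{equation}
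\end{lemma}

We write $V(z)=\int_{-\infty}^zu$. We also use the identities $\xi(z)-\xi(-z)=z$ and $e^{-\xi(z)}+e^{-\xi(-z)}=1$. They imply that for any $x,y$ with $x-y=z$,
\begin{equation}\label{eq:w}
w:=x-\xi(z)=y-\xi(-z)\qquad\text{satisfies}\qquad e^{-x}+e^{-y}=e^{-w}.
\end{equation}

\subsection{Lower bounds for all bilateral policies}

Consider any policy of finite cost. Then $\liminf_T\E[H_T]<\infty$, so we can fix times $T_n\to\infty$ along which $\E[H_{T_n}]$ is bounded and the time averages of $\E[H_t]$ and $\E[E_t]$ converge. Call the limits $\bar h$ and $\bar e$. They satisfy $\bar h+\theta\bar e\le J(\cP)$. Cases (i) and (iii) need only a count of matches.

\begin{lemma}\label{lem:count}
We have $(1-a)^{\bar h}+\rho(1-a)^{\bar e}\le1+4\rho\alpha\bar h$ and $2\rho(1-\alpha)^{\bar h}\le1+\rho$.
\end{lemma}

\begin{proof}
Charge each exchange to the member who arrived later. When she arrived, her partner was waiting and was compatible with her. The compatibilities of an arriving agent are independent of the past. By Jensen's inequality, the rate of $H$--$H$ exchanges along $T_n$ is therefore at most $\rho(1-(1-\alpha)^{\bar h})$. Likewise, the rate of $H$--$E$ exchanges is at most $\rho(1-(1-a)^{\bar e})+1-(1-a)^{\bar h}$. It is also at most $1$, the arrival rate of $E$ agents. Since $\E[H_{T_n}]$ is bounded, twice the first rate plus the second tends to $\rho$. The two bounds on the second rate give the two claims, using $1-(1-\alpha)^{\bar h}\le2\alpha\bar h$ for the first.
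\end{proof}

\begin{proposition}\label{prop:lower}
If $\beta\to\beta_0\in\mathbb R$, then $\liminf aJ^*\ge g$.
\end{proposition}

\begin{proof}
\emph{The potential.} Color an $H$ agent red, permanently, once she has been in the market together with a compatible $H$ agent. The other $H$ agents are white. Let $W$ be the number of waiting white agents. Let $M$ be the size of a maximum matching in the bipartite compatibility graph between waiting white agents and waiting $E$ agents. In this proof only, put
\[
\bar x=aH,\qquad x=aW,\qquad y=aE,\qquad z=x-y,\qquad s=a(W-M)\in[0,x].
\]
Let $\mu=1+\theta-\kappa u$, which takes values in $[\theta,1+\theta]$. Let $C_0=\sup|\mu'|$ and $K=a^{-1/2}$. For real $z$ and $s\ge-1$, define
\[
\Phi(z,s)=a^{-2}V(z)+a^{-1}\big(C_0Kz+\mu(z)\min\{s,K\}\big).
\]
Then
\begin{equation}\label{eq:mono}
0\le\partial_z\Phi\le a^{-2}u(z)+2C_0K/a,\qquad 0\le\partial_s\Phi\le(1+\theta)/a.
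\end{equation}

\emph{No exchange decreases $\Phi$.} Removing a red agent changes neither $z$ nor $s$. Removing an $E$ agent increases $z$ and cannot increase $M$. A white agent can leave only with a compatible $E$ agent. This leaves $z$ unchanged and lowers $M$ by at least one, because every matching of the remaining graph extends by the removed pair. Thus no exchange decreases $z$ or $s$.

\emph{Arrivals.} We let an arriving $H$ agent enter as white, and then recolor agents one at a time, before the policy acts. There are three effects.
\begin{itemize}
\item[-] The entry of an $H$ agent raises $z$ by $a$ and does not lower $s$. If she has no compatible $E$ agent, which has probability $(1-a)^E$, it raises $s$ by $a$.
\item[-] The entry of an $E$ agent lowers $z$ by $a$ and lowers $s$ by at most $a$. If she has no compatible white agent, which has probability $(1-a)^W$, it leaves $s$ unchanged.
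\item[-] If the arriving $H$ agent is compatible with $B$ waiting $H$ agents, at most $2B$ agents are recolored. Each recoloring lowers $z$ by $a$ and lowers $s$ by at most $a$. By \eqref{eq:mono}, the recolorings lower $\Phi$ by at most
\begin{equation}\label{eq:recolor}
2B\big(a^{-1}\min\{1/\kappa,\ u(z)+CaB\}+CK\big),
\end{equation}
where $z$ is the value before the arrival. Given the past, $B$ is binomial with mean $\alpha H=\kappa a\bar x/2$.
\end{itemize}
Let $\Delta$ be the expected rate of change of $\Phi$ due to these effects, given the past. We claim that there is a number $\eta\to0$, independent of the policy and the history, such that
\begin{equation}\label{eq:claim}
\Delta+\bar x+\theta y\ \ge\ g-\eta(1+\bar x).
\end{equation}
Since $\rho-1=\beta a=O(a)$ and $u'$ is Lipschitz, Taylor's formula shows that the moves of $z$ at entry contribute
\[
\rho\Phi(z+a,s)+\Phi(z-a,s)-(1+\rho)\Phi(z,s)=\beta u(z)+\tfrac{1+\rho}2u'(z)+O(aK).
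\]
This equals $\beta_0u(z)+u'(z)+o(1)$, uniformly over states.

Suppose first that $\bar x\ge K/2$. The moves of $s$ at entry contribute at least $-(1+\theta)$. By \eqref{eq:recolor} with the bound $1/\kappa$, recoloring contributes at least $-\rho\bar x-C\sqrt a\,\bar x$. Hence $\Delta+\bar x\ge-C-C\sqrt a\,\bar x$. As $1\le2\sqrt a\,\bar x$, this gives \eqref{eq:claim}.

Suppose now that $\bar x<K/2$, so that $s+a<K$. The moves of $s$ at entry contribute at least
\[
\rho\mu(z+a)(1-a)^E-\mu(z-a)\big(1-(1-a)^W\big)=\mu(z)(e^{-x}+e^{-y}-1)+O(a).
\]
The second moment of $B$ is at most $\alpha H+(\alpha H)^2\le Ca\bar x$. So by \eqref{eq:recolor}, recoloring contributes at least $-\kappa\bar xu(z)-C\sqrt a\,\bar x$. Since $1-\kappa u\ge0$ and $\bar x\ge x$, we obtain for a suitable $\eta\to0$, with $w$ as in \eqref{eq:w},
\begin{align*}
\Delta+\bar x+\theta y+\eta(1+\bar x)&\ge u'+\beta_0u+(1-\kappa u)x+\theta y+\mu(e^{-x}+e^{-y}-1)\\
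&=u'+(\beta_0-\kappa\xi)u+\ell+\mu(w+e^{-w}-1)\ \ge\ g.
\end{align*}
Here all functions are evaluated at $z$, and the last step uses \eqref{eq:ode}. This proves \eqref{eq:claim}.

\emph{Conclusion.} Let $\Phi_t$ be the potential at time $t$. Since exchanges do not decrease it, $\E[\Phi_T]-\Phi_0\ge\int_0^T\E[\Delta_t]\,dt$. For fixed $p_H$, $\Phi_T$ is at most a constant times $1+H_T$. Divide by $T$, let $T=T_n\to\infty$ and apply \eqref{eq:claim}. This yields $(1+\eta)\,aJ(\cP)\ge g-\eta$ for every policy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}]
Case (ii) follows from Propositions \ref{prop:upper} and \ref{prop:lower}. Case (iii) follows from Proposition \ref{prop:upper} and the second inequality of Lemma \ref{lem:count}.

In case (i) we have $\rho_0\le1$. For policies with $aJ$ bounded, Lemma \ref{lem:count} shows that every limit point $(x,y)$ of $(a\bar h,a\bar e)$ satisfies $e^{-x}+\rho_0e^{-y}\le1$. With $t=\rho_0e^{-y}\le\rho_0$, this gives
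\begin{equation}\label{eq:convex}
x+\theta y\ge-\ln(1-t)+\theta\ln(\rho_0/t).
\end{equation}
The right side is strictly convex in $t$. Its minimum over $t\le\rho_0$ is $G(\rho_0)$, attained at $t=\min\{\rho_0,\theta/(1+\theta)\}$. This $t$ corresponds to the stated $y_0$. If $y_0>0$, Proposition \ref{prop:upper} gives the matching upper bound. If $y_0=0$, then $\rho_0<1$ and the policy is $\BH$. In that case \eqref{eq:hstar} gives $\sigma_H(ah^*)\le\rho$, so $ah^*$ is bounded and $\alpha h^*\to0$. Hence $ah^*\to-\ln(1-\rho_0)$, and Theorem \ref{th:myopic} gives the upper bound.
\end{proof}

\subsection{The \textit{BilateralMatch(H)} and \textit{BilateralMatch(E)} policies}

The rates of $\BH$ are \eqref{eq:rates} with $Y=0$. With $r=(1-\gamma)^e$, the rates of $\BE$ are
\begin{equation}\label{eq:ratesE}
\begin{aligned}
h\to h+1:&\quad \rho v(1-a)^e, &\qquad h\to h-1:&\quad \rho(1-a)^e(1-v)+r\big(1-(1-a)^h\big),\\
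e\to e+1:&\quad r(1-a)^h, & e\to e-1:&\quad \rho\big(1-(1-a)^e\big)+1-r.
\end{aligned}
\end{equation}
Under $\BE$ the drift of $H$ depends on $r$, which does not concentrate. We remove this dependence by adding a suitable multiple of $E$ to $H$. We need two tail bounds, proved in Appendix \ref{app:tails}. Let $R(n)=\rho e^{-\alpha n}+e^{-an}$, and let $\hat n$ be the least integer $n\ge0$ with $2R(n)\le1+\rho$.

\begin{lemma}\label{lem:tail}
Under $\BE$, and under $\RY$ for any $Y$, we have $\P[H\ge\hat n+j]\le e^{-\alpha j(j-1)/2}$ for all integers $j\ge0$. Moreover, $\E[H^2]\le C/\alpha^2$ and $\E[(1-\alpha)^{-H}]\le C$.
\end{lemma}

\begin{lemma}\label{lem:E}
Under $\BH$ and $\BE$, we have $\E[E]\le C\sqrt{\ln(1/a)}$. Under $\RY$ with $aY\to y_0>0$, we have $\E[(E-Y)^+]\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:myopic}]
Write $\sigma=\sigma_T$ and $F(h)=\rho(2e^{-\alpha h}-1)-\sigma(ah)$. The function $F$ is bounded and strictly decreasing, from $\rho$ to $-\rho-1$, and $h^*$ is its zero. Clearly $\alpha h^*<\ln2$. Also $ah^*\ge c$, because $F(h)\ge\rho-(2\rho+1)ah$.

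Fix $\varepsilon\in(0,1)$. Both choices of $\sigma$ satisfy $\sigma'(x)\ge e^{-x}/2$. Integrating $F'$ from $h^*$ to $(1\pm\varepsilon)h^*$ gives
\begin{equation}\label{eq:signal}
|F(h)|\ge c_\varepsilon\big(\alpha h^*+e^{-ah^*}\big)\ge c'_\varepsilon\,a\ln(1/a)\qquad\text{whenever }|h-h^*|\ge\varepsilon h^*.
\end{equation}
For the last step, use the first term if $ah^*\ge\frac12\ln(1/a)$, and the second term otherwise.

Let $Z=H$ under $\BH$, and $Z=H+\sigma_E(aH)E$ under $\BE$. In both cases
\begin{equation}\label{eq:LZ}
\cL Z=F(H)+O(a(1+E)).
\end{equation}
For $\BH$ this is immediate from \eqref{eq:rates}. For $\BE$, up to errors $O(a(1+E))$, the rates \eqref{eq:ratesE} give
\[
\cL H=\rho(2e^{-\alpha H}-1)-r(1-e^{-x}),\qquad \cL E=r(1+e^{-x})-1,\qquad \cL Z=\cL H+\sigma_E(x)\cL E.
\]
The terms in $r$ cancel, because $\sigma_E(x)(1+e^{-x})=1-e^{-x}$.

Let $\psi(t)=\sqrt{(h^*)^2+t^2}$, so that $|\psi'|\le1$ and $0\le\psi''\le1/h^*\le Ca$. A jump of $Z$ has size at most $1+aE$. The first-order Taylor remainder of $\psi$ over such a jump is $O(a)$ if $aE\le1$, and $O(aE)$ otherwise. Also $|Z-H|\le E$. Hence \eqref{eq:LZ} gives
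\[
\cL\psi(Z-h^*)=\psi'(H-h^*)F(H)+O(a(1+E)).
\]
The product on the right is never positive. Taking expectations and using Lemma \ref{lem:E}, we get $\E|\psi'(H-h^*)F(H)|\le Ca\sqrt{\ln(1/a)}$. Since $|\psi'(t)|\ge\varepsilon/2$ for $|t|\ge\varepsilon h^*$, inequality \eqref{eq:signal} shows that $H/h^*\to1$ in probability.

Finally,
\[
2R\big(h^*+a^{-1}\ln2\big)\le2\rho e^{-\alpha h^*}+e^{-ah^*}=\rho+\sigma(ah^*)+e^{-ah^*}\le1+\rho,
\]
so $\hat n\le Ch^*$. As $\alpha^{-1/2}\le Ch^*$, Lemma \ref{lem:tail} shows that $H/h^*$ is bounded in $L^2$. Therefore $\E[H]/h^*\to1$.
\end{proof}

\subsection{The \textit{ChainMatch(d)} policy}

Every matched agent offers her item to the waiting $H$ agents exactly once, so these offers occur at total rate $1+\rho$. We show that the pool seen by an offer has almost the stationary distribution.

\begin{proof}[Proof of Theorem \ref{th:chain}]
Write $p=p_H$. Agents of the two types join the pool at rates $r_H=\rho(1-p)^d$ and $r_E=(1-p_E)^d$. Chain-segments start at rate $\Lambda=1+\rho-r_H-r_E\ge p_E$. View a segment as a sequence of searches. An $H$-search succeeds with probability $1-(1-p)^H$ and then removes one $H$ agent. If it fails, an $E$-search follows, which succeeds with probability $1-(1-p_E)^E$. Every success is followed by a new $H$-search.

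Let $\pi_H$ and $\pi_E$ be the stationary marginals. Within this sequence the counts change by single steps. So the rate of steps of $H$ from $h+1$ to $h$ equals the rate $r_H\pi_H(h)$ of steps from $h$ to $h+1$, and similarly for $E$.

Let $\nu(h)$ be the rate of $H$-searches made with $h$ agents of type $H$ waiting. Let $\nu_E(h)$ be the rate of removals of $E$ agents made with $h$ agents of type $H$ waiting. An $H$-search starts a segment, follows the removal of an $H$ agent, or follows the removal of an $E$ agent. Hence
\begin{equation}\label{eq:nu}
\nu=(\Lambda+r_H)\pi_H+\nu_E,\qquad r_H\pi_H(h)=\big(1-(1-p)^{h+1}\big)\nu(h+1).
\end{equation}
It follows that $\pi_H(h+1)\le\frac{\rho}{\rho+p_E}\pi_H(h)/(1-(1-p)^{h+1})$. So $\pi_H$ decays geometrically beyond $C/p$, and $\E[H^2]\le C/p^2$.

Similarly, there is one $E$-search after the start of each segment and one after each removal of an $E$ agent, in both cases before $E$ changes again. Hence
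\[
r_E\pi_E(e)=\big(1-(1-p_E)^{e+1}\big)(\Lambda+r_E)\pi_E(e+1).
\]
As $r_E\le1-p_E$ and $\Lambda+r_E\ge1$, every moment of $E$ is $O(1)$.

Let $f$ be a function on $[0,\infty)$ whose absolute value and Lipschitz constant are at most a constant $C$. Apply stationarity to $E\cdot f(pH)$, splitting each segment into its single steps. A step of $E$ changes this quantity by $\pm f(pH)$. A step of $H$ changes it by at most $CpE$. Let $S\le H$ be the number of $H$ agents removed by a segment that starts from the stationary state $[H,E]$. Since $E$ does not increase during a segment,
\[
\Big|\sum_h\big(r_E\pi_H(h)-\nu_E(h)\big)f(ph)\Big|\le Cp\big(r_H\E[E]+\Lambda\E[ES]\big).
\]
Now $\Lambda\E[S]=r_H$, so $\E[ES]\le\E[S]^{1/2}\E[E^2H]^{1/2}\le Cp^{-1/2}$. With \eqref{eq:nu}, this gives
\begin{equation}\label{eq:pasta}
\sum_h\nu(h)f(ph)=(1+\rho)\E[f(pH)]+O(\sqrt p).
\end{equation}

Let $x^*=\ln\frac{1+\rho}{1+\rho-r_H}$, which is bounded, and let $\varphi(x)=e^{-x}-e^{-x^*}$. Multiply the second equation in \eqref{eq:nu} by $\varphi(p(h+1))$ and sum over $h$. Applying \eqref{eq:pasta} with $f(x)=(1-e^{-x})\varphi(x)$ gives
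\[
\E\big[\varphi(pH)\big(r_H-(1+\rho)(1-e^{-pH})\big)\big]=O(\sqrt p).
\]
The left side equals $(1+\rho)\E[\varphi(pH)^2]$. Thus $pH-x^*\to0$ in probability. Since $pH$ is bounded in $L^2$, we conclude that $p\E[H]-x^*\to0$.
\end{proof}

\section{Final comments}\label{sec:final}

In this model a single adjustment makes myopic bilateral matching asymptotically optimal at all arrival rates. The platform keeps a reserve of easy-to-match agents, and it needs neither batching nor any information about compatibilities among those who wait. The reserve matters most when the two types arrive at similar rates.

Two questions remain. The first is the optimal constant for chains. Theorem \ref{th:chain} concerns local search only, and our lower bounds do not apply to chains, where a policy can gain by inspecting paths among waiting agents. The second is the effect of departures. Reserved agents wait for a time of order $1/p_H$, so outside options may change the best size of the reserve.

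\begin{thebibliography}{99}
\bibitem[Akbarpour et~al.(2020)]{ALO} Akbarpour, M., S.~Li, and S.~Oveis Gharan (2020). Thickness and information in dynamic matching markets. \emph{Journal of Political Economy} 128(3).
\bibitem[Anderson et~al.(2017)]{AAGK} Anderson, R., I.~Ashlagi, D.~Gamarnik, and Y.~Kanoria (2017). Efficient dynamic barter exchange. \emph{Operations Research} 65(6), 1446--1459.
\bibitem[Ashlagi et~al.(2019)]{ABJM} Ashlagi, I., M.~Burq, P.~Jaillet, and V.~Manshadi (2019). On matching and thickness in heterogeneous dynamic markets. \emph{Operations Research} 67(4), 927--949. arXiv:1606.03626.
\bibitem[Ashlagi et~al.(2023)]{ANS} Ashlagi, I., A.~Nikzad, and P.~Strack (2023). Matching in dynamic imbalanced markets. \emph{Review of Economic Studies} 90(3). arXiv:1809.06824.
\bibitem[Blum and Mansour(2020)]{BM} Blum, A. and Y.~Mansour (2020). Kidney exchange and endless paths: On the optimal use of an altruistic donor. arXiv:2010.01645.
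\bibitem[Bu\v{s}i\'c and Meyn(2014)]{BusicMeyn} Bu\v{s}i\'c, A. and S.~Meyn (2014). Approximate optimality with bounded regret in dynamic matching models. arXiv:1411.1044.
\bibitem[Eryilmaz and Srikant(2012)]{ES} Eryilmaz, A. and R.~Srikant (2012). Asymptotically tight steady-state queue length bounds implied by drift conditions. \emph{Queueing Systems} 72.
\bibitem[Harrison and Taksar(1983)]{HT} Harrison, J.~M. and M.~I. Taksar (1983). Instantaneous control of Brownian motion. \emph{Mathematics of Operations Research} 8(3).
\bibitem[Karatzas(1983)]{Karatzas} Karatzas, I. (1983). A class of singular stochastic control problems. \emph{Advances in Applied Probability} 15(2).
\bibitem[Kushner(1984)]{Kushner} Kushner, H.~J. (1984). \emph{Approximation and Weak Convergence Methods for Random Processes}. MIT Press.
\bibitem[\"Unver(2010)]{Unver} \"Unver, M.~U. (2010). Dynamic kidney exchange. \emph{Review of Economic Studies} 77(1).
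\bibitem[Varma and Maguluri(2021)]{VM} Varma, S.~M. and S.~T. Maguluri (2021). A heavy traffic theory of matching queues. arXiv:2110.10375.
\end{thebibliography}

\appendix

\section{Positive recurrence and tail bounds}\label{app:tails}

Fix $p_H$. Under each policy the empty state can be reached from every state, and we restrict the chain to the states reachable from it. Let $N=H+E$.

Under $\RY$ and $\BE$, every arrival changes $N$ by $\pm1$. By \eqref{eq:rates} and \eqref{eq:ratesE}, the upward rate tends to zero as $N\to\infty$. Foster's criterion with $e^{tN}$, for any $t>0$, gives positive recurrence and finite exponential moments. In particular, all our test functions are integrable, and $J=\E[H]+\theta\E[E]$.

Under $\Cd$, a segment removes at least $j\le N$ waiting agents with probability at least $\prod_{i<j}(1-(1-p_H)^{N-i})$. So the expected number removed tends to infinity with $N$, and Foster's criterion applies to $N$.

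\begin{proof}[Proof of Lemma \ref{lem:tail}]
Let $X=H$ under $\RY$ and $X=N$ under $\BE$, so that $H\le X$. In a state with $X=n$, the rate at which $X$ increases is at most $R(n)$. The rate at which it decreases is at least $1+\rho-R(n)$. For $n\ge\hat n$ we have $R(n)\le e^{-\alpha(n-\hat n)}(1+\rho)/2$. Balancing the flows between levels $n$ and $n+1$ gives $\P[X=n+1]\le e^{-\alpha(n-\hat n)}\P[X=n]$. Hence
\[
\P[X=n+j]\le e^{-\alpha j(j-1)/2}\P[X=n]\qquad(n\ge\hat n),
\]
and summing over $n$ proves the tail bound. The moment bounds follow, because $R(n)\le(1+\rho)e^{-\alpha n}$ implies $\hat n\le1+\alpha^{-1}\ln2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:E}]
Let $\phi_e$ be the stationary flow from $\{E=e\}$ to $\{E=e+1\}$. It equals the reverse flow. Under $\BE$ we have $\gamma\P[E=e+1]\le\phi_e\le(1-\gamma)^e$, so $\E[E]\le C$.

Under $\RY$, the reverse flow is at least $\rho a\E[(1-\alpha)^H;E=e+1]$. The Cauchy--Schwarz inequality and Lemma \ref{lem:tail} give
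\begin{equation}\label{eq:CS}
\P[E=e+1]^2\le C\phi_e/a.
\end{equation}
For $e\ge Y$ we have $\phi_e=(1-\gamma)^e\E[(1-a)^H;E=e]\le(1-\gamma)^e$. If $aY\to y_0>0$, summing over $e\ge Y$ proves $\E[(E-Y)^+]\to0$.

If $Y=0$, the reverse flow is also at least $\gamma\E[(1-a)^H;E=e+1]$. Hence $\phi_{e+1}\le\gamma^{-1}(1-\gamma)^{e+1}\phi_e$, and so $\phi_e\le C\exp(-ce^2)$. By \eqref{eq:CS}, values of $E$ above a large constant times $\sqrt{\ln(1/a)}$ contribute $o(1)$ to $\E[E]$.
\end{proof}

\section{Proof of Lemma \ref{lem:ode}}\label{app:ode}

The function $\ell$ is strictly convex and Lipschitz. It is smallest at $\ln\theta$ and tends to infinity in both directions. The function $m$ has a Gaussian right tail. Let
\[
A(t)=\int_t^\infty(\ell(z)-\ell(t))m(z)\,dz,\qquad\text{so that}\qquad A'(t)=-\ell'(t)\int_t^\infty m.
\]
Then $A(\ln\theta)>0$, and $A'$ is bounded below by a positive constant on $(-\infty,\ln\theta-1]$. So $A$ has a zero $b<\ln\theta$.

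Put $I(z)=\int_z^\infty(\ell-\ell(b))m$. This function decreases up to $b$, then increases, and then decreases to $0$. Since $I(b)=0$, it is positive everywhere else. Thus $b$ is the unique minimizer in \eqref{eq:g}, and $g=\ell(b)$.

Define $u=I/m\ge0$ on $[b,\infty)$ and $u=0$ on $(-\infty,b]$. Since $m'=(\beta_0-\kappa\xi)m$, the equality in \eqref{eq:ode} holds for $z\ge b$, and it gives $u'(b+)=0$. For $z\le b$ both sides of that equality vanish. The inequality in \eqref{eq:ode} holds because $\ell$ decreases on $(-\infty,b]$.

Let $j(t)=\kappa g-\beta_0-\kappa\theta\xi(-t)$, an increasing function. From $m(z)=\int_z^\infty(\kappa\xi-\beta_0)m$ we obtain
\[
(1-\kappa u(z))m(z)=\int_z^\infty j(t)m(t)\,dt\qquad(z\ge b).
\]
If $j(z)\ge0$, the right side is nonnegative. Otherwise $j<0$ on $[b,z]$, and the right side is at least its value at $b$, which is $m(b)>0$. Hence $u\le1/\kappa$.

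The last identity can be written as
\[
1-\kappa u(z)=\int_0^\infty j(z+t)\exp\Big(\beta_0t-\kappa\int_0^t\xi(z+s)\,ds\Big)dt.
\]
On $[b,\infty)$, the functions $j,j',j'',\xi',\xi''$ are bounded. The exponential factor is largest at $z=b$, where it has a Gaussian tail in $t$. Differentiating twice under the integral shows that $u'$ and $u''$ are bounded on $[b,\infty)$. As $u'(b+)=0$, the derivative $u'$ is bounded and Lipschitz on $\mathbb R$. \qed

\section{Missing proofs for the \textit{Reserve(Y)} policy}\label{app:reserve}

In all three cases of Proposition \ref{prop:upper} we have $\rho_0e^{-y_0}<\min\{1,\rho_0\}$. We can therefore fix $x_1>0$ with
\begin{equation}\label{eq:x1}
e^{-x_1}+\rho_0e^{-y_0}<\min\{1,\rho_0\}.
\end{equation}
We first show that $E$--$E$ exchanges almost never happen when many $H$ agents are waiting.

\begin{lemma}\label{lem:push}
For every $x_1$ satisfying \eqref{eq:x1}, there are $c,C>0$ with $\E[\chi;aH\ge x_1]\le Ce^{-c/a}$.
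\end{lemma}

\begin{proof}
Choose $0<x_2<x_1$ and $0<y_2<y_0$ with $e^{-x_2}+\rho_0e^{-y_2}<\min\{1,\rho_0\}$. Put
\[
X=\min\{H-\lceil x_2/a\rceil,\ E-\lceil y_2/a\rceil\}.
\]
Suppose $X\ge0$. By \eqref{eq:rates}, $H$ increases at rate at most $\rho e^{-y_2}$ and decreases at rate at least $1-e^{-x_2}$. Similarly, $E$ increases at rate at most $v(e^{-x_2}+o(1))$ and decreases at rate at least $\rho v(1-e^{-y_2})$. So there is a constant $\zeta>1$ such that, in each coordinate, the downward rate is at least $\zeta^2$ times the upward rate and at least $cv$.

Bounding $X$ from above by a coordinate that attains the minimum gives $\cL\zeta^X\le-cv\zeta^X$ on $\{X\ge0\}$. On $\{X<0\}$ we have $\cL\zeta^X\le1+\rho$. Hence $\E[v\zeta^X;X\ge0]\le C$. Finally, $\chi\le v$, and $X\ge c/a$ whenever $\chi>0$ and $aH\ge x_1$.
\end{proof}

\begin{lemma}\label{lem:D}
Let $n^*=\alpha^{-1}\ln\frac{2\rho}{1+\rho}$, $n_0=\lceil\max\{n^*,x_1/a\}\rceil$ and $X=(D-n_0)^+$. Then for all $t\ge1$,
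\[
\E[p_HX;\ p_HX>t]\le C(1/t+p_H).
\]
\end{lemma}

\begin{proof}
Since $D$ moves by $\pm1$, we have $\cL X^2\le2X\cL D+1+\rho$. If $X>0$, then $H\ge n_0+X$, and \eqref{eq:LD} gives $\cL D\le-(1+\rho)(1-e^{-\alpha X})+2\chi$. By Lemmas \ref{lem:tail} and \ref{lem:push},
\[
\E[\chi X]\le\E[\chi;aH\ge x_1]^{1/2}\,\E[H^2]^{1/2}\to0.
\]
Hence $\E[X\min\{1,\alpha X\}]\le C$. The claim follows, because $p_HX>t$ implies $\alpha X>p_Ht$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We have
\begin{equation}\label{eq:decomp}
H\le n_0+X+E,\qquad E\le Y+(E-Y)^+.
\end{equation}

\noindent{\bf Case (iii).} By \eqref{eq:decomp} and Lemmas \ref{lem:E} and \ref{lem:D}, $J(\RY)\le n^*+O(1/p_H)$. Also $p_Hn^*\ge c\beta\to\infty$. This proves (iii).

\medskip
In the other two cases $n_0=O(1/a)$. The same facts then show that $x=aH$ and $y=aE$ are uniformly integrable as $p_H\to0$, in the sense that
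\[
\lim_{t\to\infty}\limsup_{p_H\to0}\E[x+y;\ x+y>t]=0.
\]
In particular $\E[x]=O(1)$. Moreover, any quantity that is $O(1+x+y)$ and tends to $0$ in probability also tends to $0$ in $L^1$.

\medskip
\noindent{\bf Case (i).} Let $y_a=aY$, and define $x_a$ by $e^{-x_a}+\rho e^{-y_a}=1$. Put
\[
A_1=e^{-x}-e^{-x_a},\qquad A_2=\rho(e^{-y}-e^{-y_a}),\qquad A=A_1+A_2.
\]
By \eqref{eq:LH} and \eqref{eq:LD}, up to errors $O(a(1+x))$, we have $\cL H=A$ and $\cL E=A+1-\rho-2\chi$. The function
\[
f(x,y)=e^{-x}+xe^{-x_a}+\rho\big(e^{-y}+ye^{-y_a}\big)
\]
has gradient $(-A_1,-A_2)$ and bounded second derivatives. Therefore
\[
0=a^{-1}\E[\cL f]=\E\big[-A^2-(1-\rho)A_2+2\chi A_2\big]+O(a).
\]
Now $\chi A_2\le0$, since $\chi>0$ requires $y\ge y_a$. The negative part of $A_2$ is at most $\rho a(E-Y)^+$, which has mean $o(a)$ by Lemma \ref{lem:E}. Hence
\[
\E[A^2]+(1-\rho)\E|A_2|=O(a).
\]
As $(1-\rho)/a\to\infty$, both $A$ and $A_2$ tend to $0$ in probability. So $y-y_a$ and $x-x_a$ tend to $0$ in probability, and hence in $L^1$. This proves (i).

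\medskip
\noindent{\bf Case (ii).} Taking expectations in \eqref{eq:LD} gives $2\E[\chi]=1-\rho+2\rho\E[1-v]=O(a)$. It follows that $\E|\cL D|=O(a)$.

Let $w$ be as in \eqref{eq:w}, and let $\psi(w)=\sqrt{1+w^2}$. As a function of $(x,z)$, $\psi(x-\xi(z))$ has bounded first and second derivatives. By \eqref{eq:LH} and \eqref{eq:w},
\[
0=a^{-1}\E[\cL\psi(w)]=\E\big[\psi'(w)(\cL H-\xi'(z)\cL D)\big]+O(a)=\E\big[\psi'(w)(e^{-w}-1)\big]+O(a).
\]
The last integrand is nonpositive, and it is bounded away from $0$ outside any neighborhood of $w=0$. Thus $w\to0$ in probability and in $L^1$.

Next we use the test function $V(z)$. Since $z$ moves by $\pm a$ at total rate $1+\rho$, equation \eqref{eq:LD} gives
\begin{equation}\label{eq:LV}
0=a^{-2}\E[\cL V(z)]=\E\Big[\tfrac{1+\rho}2u'(z)+\Big(\beta-\frac{2\rho(1-v)}a\Big)u(z)\Big]+\frac2a\E[\chi u(z)]+O(a).
\end{equation}
We have $0\le\kappa x-2(1-v)/a\le\kappa x\min\{1,\alpha H\}$, and this bound tends to $0$ in $L^1$.

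To handle the term in $\chi$, fix $\varepsilon>0$. The number $x_1=\xi(b)+\varepsilon$ satisfies \eqref{eq:x1}. If $\chi>0$ and $x<x_1$, then $z<x_1-aY=b+\varepsilon+o(1)$, and so $u(z)\le C\varepsilon+o(1)$. Lemma \ref{lem:push} and $\E[\chi]=O(a)$ now give $\limsup a^{-1}\E[\chi u(z)]\le C\varepsilon$, with $C$ independent of $\varepsilon$. So this term tends to $0$.

Since $x=\xi(z)+w$, equation \eqref{eq:LV} becomes $\E[u'(z)+(\beta_0-\kappa\xi(z))u(z)]\to0$. By \eqref{eq:ode}, this says that $\E[\ell(\max\{z,b\})]\to g$. Moreover,
\[
\xi(-z)=y-w\le aY+a(E-Y)^++|w|,
\]
and the right side tends to $\xi(-b)$ in probability. So $(b-z)^+\to0$ in probability and in $L^1$. As $\ell$ is Lipschitz,
\[
aJ(\RY)=\E[\ell(z)]+(1+\theta)\E[w]\to g.\qedhere
\]
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:frontier}]
Necessity follows from the first inequality of Lemma \ref{lem:count}. Sufficiency follows from Proposition \ref{prop:upper}(i) with $y_0=y$ if $y>0$, and from Theorem \ref{th:myopic} and Corollary \ref{cor:explicit} if $y=0$.
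\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Let $x=ah^*$, so that $\alpha h^*=xp_H/p_E<\ln2$. If $\rho<1$, then \eqref{eq:hstar} gives $\sigma_T(x)\le\rho$. So $x$ is bounded, $\alpha h^*\to0$ and $\sigma_T(x)\to\rho$. Inverting $\sigma_T$ gives the two formulas.

If $\rho=1$, then \eqref{eq:hstar} reads $2(1-e^{-\alpha h^*})=1-\sigma_T(x)$. Up to constant factors, the left side is $p_Hx$ and the right side is $e^{-x}$. Hence $x\sim\ln(1/p_H)$.

If $\rho>1$, then $x\to\infty$, since a bounded subsequence would force $\sigma_T(x)\to\rho$. So $\sigma_T(x)\to1$ and $e^{-\alpha h^*}\to(1+\rho)/(2\rho)$. In all three cases, Little's law completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:price}]
By Theorem \ref{th:myopic}, $J(\mathcal B_T)\sim\E[H]$. Compare Corollary \ref{cor:explicit} with Theorem \ref{th:opt}. For $\theta/(1+\theta)<\rho<1$ the inequality is strict, because $\BH$ corresponds to $t=\rho$ in \eqref{eq:convex}, which is not the minimizer. For $\rho<1$, the constant of $\BE$ is larger than that of $\BH$.
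\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compare}]
By Theorems \ref{th:opt} and \ref{th:chain}, the limit is $G(\rho)/(p_E\ln(1+\rho))$. For $\rho\le1/2$ we have $1+\rho<1/(1-\rho)\le(1+\rho)^2$. For $1/2<\rho<1$ we have $1+\rho<4\rho\le(1+\rho)^2$. Taking logarithms proves the claim.
\end{proof}

\end{document}
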